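\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\title{Critical order, kneading sequences, and the disappearance of wild attractors for unimodal maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we show that raising the critical order of a unimodal map while keeping its kneading sequence can destroy a wild Cantor attractor. More generally, given two sufficiently separated sets of large orders, we construct one non-renormalizable kneading sequence whose symmetric $S$-unimodal realizations have a wild attractor at every order in the first set and at no order in the second. As an application, we obtain a kneading sequence for which the real polynomial $x^\ell+c$ has a wild attractor for a finite non-empty set of even degrees, and another for which the attractor appears and disappears infinitely often as the degree grows. Finally, we show that a wild attractor can exist even though the kneading map does not tend to infinity.
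\end{abstract}

\tableofcontents

\section{Introduction}

We study how the existence of a wild attractor depends on the critical order of a unimodal map with fixed combinatorics. A wild attractor is a Cantor set that attracts Lebesgue-almost every orbit, although a topologically generic orbit is dense in an interval. There are none when the critical order $\ell$ is at most $2$, by work of Lyubich \cite{L} and Shen \cite{S}. Bruin, Keller, Nowicki, and van Strien \cite{BKNS} proved that Fibonacci maps have one for all large $\ell$. Bruin \cite{B} then found combinatorial conditions of two kinds: some guarantee a wild attractor for all large orders, and the others exclude it for every order. The later examples of Li and Shen \cite{LiS} and of Alvin and \v{C}in\v{c} \cite{AC} are of the first kind. So are the examples found among the generalized Fibonacci maps of Li and Wang \cite{LW}; see \cite{J} for an account of these and for a bimodal version.

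These results suggest that a flatter critical point can only help, so that each kneading sequence has a threshold order, possibly infinite, above which the attractor is wild. For Fibonacci maps, Dudko and Gaidashev \cite{DG} conjecture on the basis of rigorous computations that there is no wild attractor for $\ell\le3.8$ and that there is one for all $\ell\ge5.1$. Alvin and \v{C}in\v{c} point out that the combinatorics of wild attractors has not been characterized, and they too ask which kneading sequences give a wild attractor once the order is high enough.

Our main result is that there is no such threshold in general. We find an absolute constant $\Lambda$ with the following property. Let $\mathcal W$ and $\mathcal T$ be sets of orders in $[\Lambda,\infty)$ such that $\mathcal W$ misses the interval $(L^{1/\Lambda},\Lambda L)$ for each $L\in\mathcal T$. Then a single kneading sequence gives a wild attractor at every order in $\mathcal W$ and at no order in $\mathcal T$; see Theorem~\ref{thm:main}. In particular, a wild attractor can exist over an arbitrarily long range of orders and then disappear for good, or it can come and go infinitely often. Both phenomena occur for real polynomials; see Corollary~\ref{cor:examples}. Consequently, conditions of Bruin's two kinds can never cover all kneading sequences. Having a wild attractor for some order, for arbitrarily large orders, and for all large orders are three different properties.

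The theorem follows from a criterion which decides, up to an absolute constant factor, whether a map in an explicit family has a wild attractor; see Theorem~\ref{thm:criterion}. The kneading maps in this family satisfy $Q(k)\to\infty$, which is the strongest of the recurrence conditions (C2)--(C9) of \cite{B,AC}. As a byproduct of the proof, we show that this condition is not necessary for a wild attractor; see Theorem~\ref{thm:stationary}.

The mechanism is as follows. A typical orbit performs a random walk on the scales around the critical point, and the attractor is wild when this walk escapes to small scales. We insert bottlenecks which the walk crosses with probability roughly $\exp(-N\log\ell/\ell)$ per attempt. Before each bottleneck we place $M$ periods of a new combinatorial pattern, through which the walk falls back with probability roughly $\exp(-M/\ell)$. Here we ignore constant factors in the exponents. Raising $\ell$ makes both events more likely, but the factor $\log\ell$ eventually makes falling back the likelier one. A stretch of $K$ Fibonacci returns multiplies the probability of falling back by roughly $\exp(-K)$, and this restores the attractor at still higher orders.

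The random walk approach and its logarithmically large drift come from \cite{BKNS,B}. The comparison of entering and escaping probabilities is in the spirit of Avila and Lyubich \cite{AL}. The kneading maps of our pattern contain long descending blocks, as does an example of Alvin and Brucks \cite{AB} discussed in \cite{AC}. The main difficulty is that the walk then makes long steps in both directions, each contributing a drift of order $\log\ell$. In Section~\ref{sec:channel} we prove that these two contributions cancel. Levin and \'{S}wi\k{a}tek \cite{LS} found a related finiteness of drift for Fibonacci circle coverings, using complex analysis at a fixed point of renormalization. Our argument uses only real estimates and needs no fixed point.

The family is defined in Section~\ref{sec:family}, its geometry is estimated in Section~\ref{sec:geometry}, and the criterion is proved in Section~\ref{sec:proof}. We end with two open questions.

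\section{Preliminaries}

\subsection{Unimodal maps}

All maps in this paper are symmetric. By an \emph{$S$-unimodal map of order $\ell>1$} we mean an even map $f\colon[-1,1]\to[-1,1]$ with $f(\pm1)=-1$ and $f'(-1)>1$ that has the following two properties. Away from $0$ it is $C^3$, with $f'\ne0$ and negative Schwarzian derivative $Sf$. Near $0$ we have $f(x)=f(0)-|\varphi(x)|^\ell$ for a $C^3$ diffeomorphism $\varphi$ fixing $0$. We write
\[
y(x)=f(0)-f(x).
\]
As $x\to0$, the ratio $y(x)/|x|^\ell$ has a positive limit, $xy'(x)/y(x)\to\ell$, and $x^2Sf(x)\to-(\ell^2-1)/2$.

For each $\ell$ the family $x\mapsto t(1-|x|^\ell)-1$, $0<t\le2$, realizes all kneading sequences of the quadratic family \cite{MS}. For even integers $\ell$ its members are affinely conjugate to polynomials $x^\ell+c$.

Suppose that $f$ is non-renormalizable and has no periodic attractor. We use the following standard facts; see \cite{MS} for the first three and \cite{BL} for the last.
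\begin{itemize}
\item Every $S$-unimodal map with the same kneading sequence is topologically conjugate to $f$.
\item (\emph{Contraction principle.}) For intervals $U$, the lengths of the components of $f^{-k}(U)$ tend to $0$ with $|U|$, uniformly in $k$.
\item Almost every orbit accumulates at $0$.
\item Either $\omega(x)=[f^2(0),f(0)]$ for almost every $x$, or $\omega(0)$ is a Cantor set and $\omega(x)=\omega(0)$ for almost every $x$.
\end{itemize}
In the second case of the last statement, $f$ has a \emph{wild attractor}.

\subsection{Return maps and the kneading map}

An open interval $I\ni0$ is \emph{nice} if the orbit of its boundary does not meet $I$. The components of the domain of the first return map to $I$ are its \emph{return domains}. The return domain $I'$ containing $0$ is again nice, and the others are mapped diffeomorphically onto $I$. Every branch of the first entry map to $I'$ from outside $I'$ extends to a diffeomorphism onto $I$ \cite{M}.

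A point $z>0$ is a \emph{closest precritical point} if $f^S(z)=0$ for an iterate $f^S$ that is monotone on $[0,z]$. These points form a decreasing sequence $z_k$, and the corresponding iterates $S_k$ are the \emph{cutting times}. The \emph{kneading map} $Q$ is defined by $S_k-S_{k-1}=S_{Q(k)}$.

\subsection{Distortion}

Let $h$ be a diffeomorphism onto $(\alpha,\beta)$ with $Sh\le0$, and let $\psi=|(h^{-1})'|$. We call $\psi$ the \emph{density} of $h$. The function $\chi=\psi^{-1/2}$ satisfies $\chi''+\frac12S(h^{-1})\chi=0$, so it is concave. Hence
\begin{equation}\label{eq:koebe}
(t-\alpha)^2\psi(t)\ \text{ is non-decreasing},\qquad(\beta-t)^2\psi(t)\ \text{ is non-increasing}.
\end{equation}
This gives the following forms of the Koebe principle.

\begin{lemma}\label{lem:koebe}
With this notation, the following hold.
\begin{enumerate}
\item If $\alpha\le0<t<t'<\beta$, then $\displaystyle\int_0^t\psi\ge\frac t{t'}\cdot\frac{\beta-t'}{\beta-t}\int_0^{t'}\psi$.
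\item If $\alpha=-\beta$, then $\psi\ge\psi(0)/4$ everywhere and $\psi\le4\psi(0)$ on $[-\beta/2,\beta/2]$.
\item $|(\log\psi)'(t)|\le2/\min\{t-\alpha,\beta-t\}$.
\end{enumerate}
\end{lemma}

We also use the expansion of cross-ratios \cite{MS}, in the form
\begin{equation}\label{eq:cross}
h'(x)h'(x')\le\Big(\frac{h(x)-h(x')}{x-x'}\Big)^2.
\end{equation}

\section{A family of unimodal maps with prescribed wild orders}\label{sec:family}

\subsection{Combinatorial types}

Suppose that $f$ has a fixed point $r_1>0$ and that $-r_1<f^3(0)<0$. Set $I_1=(-r_1,r_1)$ and $s_0=2$. For $n\ge1$, let $I_{n+1}=(-r_{n+1},r_{n+1})$ be the return domain of $I_n$ containing $0$, and let $s_n$ be its return time. Write
\[
g_n=f^{s_n},\qquad v_n=g_n(0),\qquad V_n=(-|v_n|,|v_n|).
\]
We consider maps for which, for each $n\ge1$, the map $g_{n-1}$ sends an interval $J_n\subset(0,r_n)$ diffeomorphically onto $I_n$ and $\pm J_n$ are return domains of $I_n$. Let $p_{n-1}\in J_n$ be the zero of $g_{n-1}$. Thus $|g_{n-1}|$ decreases on $[0,p_{n-1}]$ and increases on $[p_{n-1},r_n]$.

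\begin{definition}\label{def:type}
Let $\tau=\tau_1\tau_2\cdots$ be a sequence in $\N\cup\{*\}$. We say that $f$ has \emph{type} $\tau$ if, for each $n\ge1$, the points $x_j=g_{n-1}^j(v_n)$ satisfy the following.
\begin{itemize}
\item If $\tau_n=N\in\N$, then $|x_j|\in J_n$ and $|x_j|>p_{n-1}$ for $0\le j<N$, and $x_N\in I_{n+1}$.
\item If $\tau_n=*$, then the same holds with $N=2$ and $|x_j|<p_{n-1}$.
\end{itemize}
In both cases $g_{n+1}=g_{n-1}^N\circ g_n$.
\end{definition}

The type $111\cdots$ is the Fibonacci combinatorics.

\begin{lemma}\label{lem:type}
For every $\tau$ there is a non-renormalizable kneading sequence whose $S$-unimodal realizations all have type $\tau$. For these maps $r_n\to0$ and
\begin{equation}\label{eq:order}
r_{n+2}<p_n<r_{n+1}<|v_n|<r_n,\qquad |g_n|(I_{n+2})\subset J_n\qquad(n\ge1).
\end{equation}
For $n\ge3$ we have $g_n=\Phi_n\circ y$, where $\Phi_n$ maps an interval containing $y(I_{n+1})$ diffeomorphically onto $V_{n-2}$, with negative Schwarzian derivative.
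\end{lemma}

\begin{proof}
The function $|g_1|=|f^3|$ decreases to the right of $0$. This passes from $g_n$ to $g_{n+1}$, because the branches of $g_{n-1}$ involved either all preserve the order of absolute values or reverse it exactly twice. So $g_n$ maps $[0,r_{n+1}]$ onto the interval from $v_n$ to the opposite endpoint of $I_n$. In particular $J_{n+1}$ exists as soon as $|v_n|\in J_n$.

We now use the usual nested parameter intervals in the quadratic family; compare \cite[\S2]{L}. Suppose that on some parameter interval the first $n-1$ conditions hold and $|v_n|/r_n$ runs from $0$ to $1$. Such an interval exists for $n=1$. Both halves of $J_n$ are mapped by $|g_{n-1}|$ onto $(0,r_n)$. Hence the points whose first $N$ iterates lie in the half prescribed by $\tau_n$ form an interval, which $|g_{n-1}^N|$ maps onto $(0,r_n)$. This interval moves continuously, so $|v_n|$ crosses it over some parameter subinterval. Over a further subinterval the $n$-th condition holds and $|v_{n+1}|/r_{n+1}$ runs from $0$ to $1$. For $n\ge2$ these parameter intervals are compactly nested, so they have a common point. Since $s_n\to\infty$, the resulting map is non-renormalizable and has no periodic attractor, and $r_n\to0$. Conjugacies preserve the type.

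The relations \eqref{eq:order} follow from $|v_n|\in J_n$, $p_n\in J_{n+1}$, and niceness. For the last claim, $f^{s_{n-1}-1}$ maps a neighbourhood of $f(I_n)$ diffeomorphically onto $I_{n-1}$. Also $g_{n-2}$ maps an interval in $(0,r_{n-1})$ containing $J_{n-1}$ diffeomorphically onto $V_{n-2}\supset I_{n-1}$. Composing these branches gives $\Phi_n$.
\end{proof}

\begin{definition}
A type is \emph{staged} if it has the form
\[
\tau=1^{K_1}(*1)^{M_1}N_1\ \ 1^{K_2}(*1)^{M_2}N_2\ \cdots,
\]
where powers denote repetition, and the following growth conditions hold. Let $k_i$ be the position of the entry $N_i$ and let $t_i=\sum_{n\le k_i+2N_i}s_n$. We require
\[
K_1\ge6,\qquad M_i,N_i\ge2,\qquad M_i,N_i\to\infty,\qquad K_{i+1}\ge i\,t_i.
\]
\end{definition}

The $2N_i$ entries after position $k_i$ are all $1$, so $t_i$ depends only on the first $i$ stages. The growth conditions can therefore be met inductively. The following criterion is proved in Section~\ref{sec:proof}.

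\begin{theorem}\label{thm:criterion}
There are absolute constants $\ell_0$ and $A>1$ with the following property. Let $f$ be an $S$-unimodal map of staged type and order $\ell\ge\ell_0$, and set
\[
\rho(\ell)=\limsup_{i\to\infty}\frac{N_i\log\ell}{\ell K_i+M_i}.
\]
\begin{enumerate}
\item If $\rho(\ell)\le1/A$, then $f$ has a wild attractor.
\item If $\rho(\ell)\ge A$, then $f$ has no wild attractor.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:main}
There is an absolute constant $\Lambda$ with the following property. Let $\mathcal W,\mathcal T\subset[\Lambda,\infty)$ satisfy
\[
\mathcal W\cap(L^{1/\Lambda},\Lambda L)=\emptyset\qquad\text{for every }L\in\mathcal T.
\]
Then there is a non-renormalizable kneading sequence, with $Q(k)\to\infty$, such that every $S$-unimodal map with this kneading sequence has a wild attractor if its order lies in $\mathcal W$, and has no wild attractor if its order lies in $\mathcal T$.
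\end{theorem}

\begin{proof}
Choose $\Lambda\ge\max\{\ell_0,3\}$ with $2A(1+\log\Lambda)/\Lambda\le1/A$. If $\mathcal T$ is empty, take a staged type with $N_i/K_i\to0$. Otherwise choose $L_i\in\mathcal T$ so that every point of $\mathcal T$ is the limit of a subsequence. Choose $K_i$ inductively to satisfy the growth conditions, and set $M_i=\lceil L_iK_i\rceil$ and $N_i=\lceil2AM_i/\log L_i\rceil$. Then
\[
\rho(\ell)=2A\limsup_{i\to\infty}\frac{\log\ell}{\log L_i}\cdot\frac1{1+\ell/L_i}.
\]
If $\ell\in\mathcal T$, a subsequence with $L_i\to\ell$ gives $\rho(\ell)\ge A$. If $\ell\in\mathcal W$, then for each $i$ either $\ell\le L_i^{1/\Lambda}$ or $\ell\ge\Lambda L_i$. The expression under the limit is at most $1/\Lambda$ in the first case and at most $(1+\log\Lambda)/\Lambda$ in the second. Thus $\rho(\ell)\le1/A$, and Theorem~\ref{thm:criterion} applies. The claim about $Q$ is in Lemma~\ref{lem:induced} below.
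\end{proof}

\begin{corollary}\label{cor:examples}
The following kneading sequences exist.
\begin{enumerate}
\item For each $L\ge\Lambda+2$, one which gives a wild attractor at every order in $[\Lambda,L]$ and at no order $\ell\ge L^\Lambda$. The real polynomial $x^\ell+c$ with this kneading sequence has a wild attractor for a finite non-empty set of even degrees.
\item For any even integers $\ell_j\ge\Lambda$ with $\ell_{j+1}\ge\ell_j^\Lambda$ and any set $X\subset\N$, one for which the real polynomial $x^{\ell_j}+c$ has a wild attractor if and only if $j\in X$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1) take $\mathcal W=[\Lambda,L]$ and $\mathcal T=[L^\Lambda,\infty)$. For (2) take $\mathcal W=\{\ell_j:j\in X\}$ and $\mathcal T=\{\ell_j:j\notin X\}$.
\end{proof}

\subsection{The induced map}

From now on $f$ has either a staged type or the type $\tau^\infty=1^6(*1)^\infty$. Let
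\[
B_n=(p_{n+1},p_n),
\]
and say that points of $B_n$ have \emph{level} $n$. We define a map $F$ on the intervals $B_n$, $n\ge1$, ignoring countably many points. Each branch has the form $|f^k|$, so an $F$-orbit is, up to signs, a subsequence of an $f$-orbit.

Suppose first that $\tau_n=N\in\N$. Let $\zeta_0=p_{n-1}$, and let $\zeta_{j+1}>p_{n-1}$ be the point of $J_n$ with $|g_{n-1}(\zeta_{j+1})|=\zeta_j$. Then $|g_n|$ maps $B_n$ onto $(0,\zeta_{N-1})$. Cutting at the points $\zeta_j$ divides $B_n$ into $N$ intervals. They are mapped diffeomorphically onto $(0,p_{n-1})$ by $F=|g_{n-1}^j\circ g_n|$, $0\le j<N$. In particular,
\begin{equation}\label{eq:fib}
|g_n(p_{n+1})|=p_{n-1}\qquad\text{if }\tau_n=1.
\end{equation}

Suppose next that $\tau_n=*$, so that $\tau_{n-1}=1$. Let $q_n\in(0,p_n)$ satisfy $|g_n(q_n)|=p_n$, and set
\[
w_n=|g_n(p_{n+1})|,\qquad\lambda_n=|g_{n-1}\circ g_n|.
\]
Since $|v_n|<p_{n-1}$, the map $\lambda_n$ is increasing on $[0,p_n]$. By Definition~\ref{def:type} and \eqref{eq:fib},
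\[
\lambda_n(0)>p_n,\qquad\lambda_n(p_{n+1})=p_{n-1},\qquad\lambda_n(q_n)=p_{n-2}.
\]
Thus $\lambda_n(B_{n+1})\subset B_{n-1}$, and $q_n$ divides $B_n$ into $B_n^-=(p_{n+1},q_n)$ and $B_n^+=(q_n,p_n)$. We define
\[
F=\lambda_n\colon B_n^-\to B_{n-2},\qquad F=|g_n|\colon B_n^+\to(0,p_n).
\]
Both branches are onto. The branches $\lambda_n$ make up the \emph{channel}, and all other branches of $F$ are called \emph{jumps}.

A \emph{run} is a maximal block $*1*1\cdots*1$ of $\tau$. We denote the positions of its symbols $*$ by $n_0,n_0+2,\dots,\bar n$, where $\bar n\le\infty$. For such a position $n$, let $T_n\subset B_n$ be the set of points which travel along the channel all the way to $B_{n_0-2}$. It is an interval with left endpoint $p_{n+1}$, and on it
\begin{equation}\label{eq:long}
|g_{n+1}|=|g_{n_0-3}\circ g_{n_0-2}|\circ\lambda_{n_0}\circ\lambda_{n_0+2}\circ\dots\circ\lambda_n.
\end{equation}
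Therefore $|g_{n+1}|$ maps $T_n$ monotonically onto $(0,|v_{n_0-3}|)$, an interval which does not shrink as $n$ moves along the run. On the part of $T_n$ mapped into $(0,p_{n_0-4})$, the map $|g_{n+1}|$ is an iterate of $F$ whose intermediate levels are at least $n_0-3$.

Let $O\subset B_0$ be the open interval between $J_2$ and $r_2$.

\begin{lemma}\label{lem:induced}
The following hold.
\begin{enumerate}
\item The $f$-orbit of $x\in B_n$ avoids $(-p_{n+1},p_{n+1})$ before it reaches $\pm F(x)$. Hence almost every infinite $F$-orbit has unbounded levels.
\item The set $\omega(0)$ misses $\pm O$. If a set of positive measure has $F$-orbits that stay at levels $\ge3$, then $f$ has a wild attractor.
\item For staged types $Q(k)\to\infty$. For $\tau^\infty$ we have $\liminf Q(k)<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Any intermediate visit to $I_n$ has absolute value greater than $p_n$. Almost every $f$-orbit accumulates at $0$.

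(2) By induction, $g_k|_{I_{k+1}}$ for $k\ge2$ is a composition of the first return branches $g_2|_{I_3}$ and $g_1|_{\pm J_2}$ to $I_2$. So the critical orbit and the orbits in question avoid $\pm O$. Now apply the dichotomy of \cite{BL}.

(3) Follow each point of $B_n$ up to and including its first jump. This divides $B_n$ into intervals, each mapped by some $|f^S|$ onto some $(0,p_m)$. The right endpoint goes to $0$, and $f^S$ is monotone between $0$ and this endpoint. The left endpoint reaches $0$ at time $S+s_m$, and no interior point does so earlier. So the endpoints are consecutive closest precritical points $z_k<z_{k-1}$, and $S_{Q(k)}=s_m$. If $\tau_n\in\N$, then $m=n-1$. If $\tau_n=*$, then $m$ takes the values $n,n-2,\dots,n_0$ and $n_0-3$.
\end{proof}

\section{Geometry of the principal nest}\label{sec:geometry}

From now on $\ell\ge\ell_0$, where $\ell_0$ is a sufficiently large absolute constant. The letters $C$ and $\kappa$ denote positive \emph{absolute} constants, which may change from line to line, and $X\asymp Y$ means $\kappa Y\le X\le CY$. In contrast, the meaning of ``large $n$'' or ``large $i$'' may depend on $f$. Set
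\[
d(x,x')=\ell\,\big|\log|x/x'|\big|,\qquad b_n=d(p_n,p_{n+1}).
\]
For the Fibonacci type, bounds like those in this section go back to \cite{BKNS}.

\begin{lemma}\label{lem:space}
For large $n$ we have $|v_{n-2}|\ge(1+\frac1{10\ell})|v_n|$.
\end{lemma}

\begin{proof}
Let $\eta_n=\ell(|v_{n-2}/v_n|-1)$, and suppose that $\eta_{n+2}\le1/8$. By \eqref{eq:order}, $g_n(v_{n+2})$ has the sign of $v_n$ and absolute value greater than $|v_{n+1}|$. Lemma~\ref{lem:koebe}(1) for $\Phi_n$ gives
\[
2\eta_{n+2}\ge1-\frac{y(v_{n+2})}{y(v_n)}\ge1-\frac{y(v_{n+2})}{y(p_n)}\ge\frac{|v_{n+1}|}{|v_n|}\cdot\frac{|v_{n-2}|-|v_n|}{|v_{n-2}|-|v_{n+1}|}\ge\frac12\cdot\frac{\eta_n}{\eta_n+\eta_{n+2}}.
\]
Hence $4\eta_{n+2}^2\ge\eta_n/2$. In all cases $\eta_{n+2}\ge\min\{1/8,\sqrt{\eta_n/8}\}$, so $\liminf\eta_n\ge1/8$.
\end{proof}

\begin{lemma}\label{lem:derivative}
Let $n$ be large and let $g_n$ be monotone on $[0,x]$. Set $H=\ell|g_n(x)-v_n|/|v_n|$ and $\Theta_n=\ell|\Phi_n'(0)|/|v_n|$.
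\begin{enumerate}
\item $x|g_n'(x)|\le CH(1+H)|v_n|$.
\item $y(p_n)\ge\kappa/\Theta_n$. If $x\le p_n$, then $y(x)\le4H/\Theta_n$.
\item Suppose that $x<p_n$ and that $d(v_n,g_n(x))$ is bounded by an absolute constant. Then $d(x,p_n)\ge\kappa$, and $g_n$ is $C$-Lipschitz for $d$ on $(0,x]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\psi(t)$ be the density of $\Phi_n$ at distance $t$ from $v_n$ in the direction of $0$. Put $s=|g_n(x)-v_n|$ and $w=|v_n|/(10\ell)$. By Lemma~\ref{lem:space} and \eqref{eq:koebe}, $(w+t)^2\psi(t)$ is non-decreasing. Integrating gives
\[
y(x)=\int_0^s\psi\le\psi(s)\,s\Big(1+\frac sw\Big),\qquad y(p_n)=\int_0^{|v_n|}\psi\ge\psi(0)\frac{w|v_n|}{w+|v_n|}.
\]
The first inequality gives (1), since $x|g_n'(x)|\le2\ell y(x)/\psi(s)$. The second is the first half of (2). The other end of $V_{n-2}$ is at distance at least $2|v_n|$ from $v_n$. So $\psi\le4\psi(0)$ on $[0,|v_n|]$ by \eqref{eq:koebe}, which completes (2).

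For $x<p_n$ we have $H\le d(v_n,g_n(x))$. Under the assumption of (3), part (1) therefore bounds $|tg_n'(t)/g_n(t)|$ for $0<t\le x$. Moreover, Lemma~\ref{lem:koebe}(1) gives $1-y(x)/y(p_n)\ge\frac12w/(w+s)\ge\kappa$.
\end{proof}

\begin{proposition}\label{prop:bounds}
For a staged type and large $i$,
\[
b_n\le C\quad\text{for }k_{i-1}+N_{i-1}\le n<k_i,\qquad d(p_{k_i},p_{k_i+2N_i})\le CN_i\log\ell.
\]
For the type $\tau^\infty$ we have $b_n\le C$ for large $n$.
\end{proposition}

\begin{proof}
Let $\Sigma_n=b_{n-6}+\dots+b_n$. By \eqref{eq:order}, $d(v_{n-1},g_{n-1}(p_n))\le\Sigma_n$. We bound $y(p_n)$ above and $y(p_{n+1})$ below by Lemma~\ref{lem:derivative}(2), applied to $g_{n-1}$ and $g_{n+1}$ respectively. This gives
\begin{equation}\label{eq:b}
b_n\le C+\log(1+\Sigma_n)+\log(\Theta_{n+1}/\Theta_{n-1}).
\end{equation}
Write $D_k(x)=\log|xg_k'(x)/g_k(x)|$. By the chain rule,
\[
\log(\Theta_{m+1}/\Theta_m)=\sum_{j<N}D_{m-1}(x_j),
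\]
where $x_j$ are the points of Definition~\ref{def:type} for the entry $\tau_m$. With $\Delta=d(v_k,g_k(x))$, Lemma~\ref{lem:derivative}(1) gives
\begin{align}
D_k(x)&\le C+2\log(1+\Delta)+\Delta/\ell&&\text{if }|x|<p_k,\label{eq:inner}\\
D_k(x)&\le C+2\log\ell+\Delta/\ell&&\text{if }|x|\in J_{k+1}.\label{eq:outer}
\end{align}
We apply these for $m\in\{n-1,n\}$. All the points that occur have absolute values in $[p_{n+1},p_{n-6}]$, so $\Delta\le\Sigma_n$.

If $\tau_m=*$, then \eqref{eq:inner} applies to both terms. If $\tau_m=\tau_{m-2}=1$, then $g_{m-1}=g_{m-3}\circ g_{m-2}$ and
\[
D_{m-1}(v_m)=D_{m-2}(v_m)+D_{m-3}(g_{m-2}(v_m)).
\]
Here $p_{m-1}<|v_m|<p_{m-2}$, so $|g_{m-2}(v_m)|<p_{m-3}$ by \eqref{eq:fib}. Again \eqref{eq:inner} applies to both terms. The remaining positions are $m=k_i$ and $m=k_i+2$, where we use \eqref{eq:outer}. For $m=k_i$, all terms except the last have $|x_{j+1}|>p_{m-1}$, and hence $\Delta\le b_{m-3}+b_{m-2}$.

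Let $\hat b_i=\max\{b_n:k_i-6\le n<k_i\}$. Put $C_n=CN_i(\log\ell+\hat b_i)$ if $k_i\le n\le k_i+3$, and $C_n=C$ otherwise. Then \eqref{eq:b} gives
\[
b_n\le C_n+C\log(1+\Sigma_n)+C\Sigma_n/\ell\le C_n+C+\Sigma_n/20.
\]
After adjusting constants, $b_n\le C_n+\frac13\max\{b_{n-6},\dots,b_{n-1}\}$. This proves the claim for $\tau^\infty$. For a staged type it yields
\[
b_{k_i+j}\le C+C\,3^{-j/6}N_i(\log\ell+\hat b_i),\qquad0\le j<k_{i+1}-k_i.
\]
Since $k_{i+1}-k_i\ge2N_i\to\infty$, we get $\hat b_{i+1}\le C+o(1)(\log\ell+\hat b_i)$. Thus $\hat b_i\le C$ for large $i$, and both claims follow from the last display.
\end{proof}

For a staged type, call a level $n$ \emph{good} if $k_{i-1}+2N_{i-1}\le n<k_i$ for some large $i$. For $\tau^\infty$, all large levels are good.

\begin{lemma}\label{lem:gaps}
Let $n$ be good. Then $b_n\asymp1$. If $\tau_n=1$, then $d(p_{n-1},v_n)\ge\kappa$. If $\tau_n=*$, then $d(p_{n+1},q_n)$, $d(q_n,p_n)$ and $d(p_n,w_n)$ are at least $\kappa$.
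\end{lemma}

\begin{proof}
Proposition~\ref{prop:bounds} bounds $d(p_{n+1},p_{n-6})$, so Lemma~\ref{lem:derivative}(3) applies throughout. With $x=p_{n+1}$ it gives $b_n\ge\kappa$, and likewise $b_{n-2}\ge\kappa$.

If $\tau_n=1$, then $\tau_{n-2}=1$. The map $g_{n-3}$ sends $g_{n-2}(v_n)$ to $v_{n+1}$, so $d(g_{n-2}(v_n),p_{n-3})\ge\kappa$. Pulling back by the Lipschitz map $g_{n-2}$ gives $d(v_n,p_{n-1})\ge\kappa$.

If $\tau_n=*$, then $x=q_n$ gives $d(q_n,p_n)\ge\kappa$. The Lipschitz maps $|g_n|$ and $|g_{n-1}|$ send $B_n^-$ onto $(p_n,w_n)$ and then onto $B_{n-2}$. This gives the other two bounds.
\end{proof}

A \emph{cylinder at level $n$} is an interval which a branch of some $F^k$, $k\ge0$, maps onto $B_n$. Probabilities refer to normalized Lebesgue measure on a cylinder. The distribution of the image point is then proportional to the density of the branch.

\begin{lemma}\label{lem:jump}
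Consider a cylinder at a good level $n$. If $\tau_n=1$, assume that $\tau_{n+2}\ne*$. If $\tau_n=*$, restrict to the part of the cylinder mapped to $B_n^+$. Let $(0,p)$ be the image of the next jump and $X$ its landing point. Then the branch giving $X$ extends to a diffeomorphism onto $(0,(1+\kappa/\ell)p)$, and
\[
\PP(X<tp)\ge\frac{\kappa t}{1+\ell(1-t)}\quad(0<t<1),\qquad\EE\sqrt X\le\Big(1-\kappa\frac{\log\ell}\ell\Big)\sqrt p.
\]
\end{lemma}

\begin{proof}
If $\tau_n=1$, then $B_n$ can be entered only by a jump, so the branch onto $B_n$ extends onto $(0,p_n)$. Its composition with $|g_n|$ covers $(0,|v_n|)$. If $\tau_n=*$, the composition on the whole cylinder covers $(0,w_n)$. Lemmas~\ref{lem:gaps} and~\ref{lem:koebe}(1) now give the extension and the first inequality. The second follows from
\[
\EE\sqrt{X/p}=1-\int_0^1\PP(X<tp)\,\frac{dt}{2\sqrt t}.\qedhere
\]
\end{proof}

\section{Cancellation in the channel}\label{sec:channel}

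Fix a run. For a staged type we take it in a stage with large $i$ and set $n_1=n_0$. For $\tau^\infty$ we let $n_1$ be a large position of $*$. In both cases all levels from $n_1$ to $\bar n+1$ are good. Set
\[
a=n_1+2\lceil\ell^2\rceil.
\]
In this section the indices $j,k,m,n$, including indices of summation, run over the positions of $*$ in the run that are at least $n_1$.

\subsection{A coordinate in which the channel is almost a translation}

Let $G_n=\pm g_{n+1}$, with the sign that makes $G_n$ increasing on $(0,p_{n+1}]\cup T_n$. Then
\[
G_n(p_{n+1})=0,\qquad G_n(p_{n+2})=-p_n,\qquad G_n=G_{n-2}\circ\lambda_n.
\]
On $Z_n=[p_{n+2},p_n]$ we use the coordinates $\xi_n$ and $u_n$ defined by
\[
\xi_n=\ell\Big(\frac x{p_{n+1}}-1\Big),\qquad\sigma_n=\Big(\frac{dG_n}{d\xi_n}(0)\Big)^{-1},\qquad u_n=\sigma_n\Big(\frac1{\xi_n}-\frac1{\xi_n(p_n)}\Big).
\]
By Lemma~\ref{lem:gaps}, the intervals $B_{n+1}$, $B_n^-$ and $B_n^+$ have $\xi_n$-length $\asymp1$. Thus $u_n<0$ on $B_{n+1}$, $u_n>0$ on $B_n$, and
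\begin{equation}\label{eq:u}
u_n\le\sigma_n/\xi_n\ \text{ on }Z_n,\qquad|u_n|\asymp\sigma_n/|\xi_n|\ \text{ on }[p_{n+2},q_n].
\end{equation}

\begin{lemma}\label{lem:translation}
Let $n>n_1$ and write $u_{n-2}\circ\lambda_n=u_n-\delta_n$. On $[p_{n+2},q_n]$ the function $\delta_n$ is continuous, and
\[
\delta_n\asymp\sigma_n,\qquad\Big|\frac{d\delta_n}{d\xi_n}\Big|\le C\sigma_n,\qquad e^{-C\xi_n^2}\le\frac{d(u_{n-2}\circ\lambda_n)}{du_n}\le1.
\]
\end{lemma}

\begin{proof}
Let $\lambda$ denote $\lambda_n$ in the coordinates $\xi_n$ and $\xi_{n-2}$. We first show that $\lambda'\asymp1$ and $|\lambda''|,|\lambda'''|\le C$ on the interval in question.

Write $\lambda_n=\Psi\circ y$, where $\Psi=\pm g_{n-1}\circ\Phi_n$ is a diffeomorphism onto $V_{n-1}$. The image of $[p_{n+2},q_n]$ lies in $U=[p_n,p_{n-2}]$. By Lemma~\ref{lem:gaps} for the level $n-1$, this interval is at distance at least $\kappa|U|$ from $\partial V_{n-1}$. Lemma~\ref{lem:koebe}(3) bounds the distortion of $\Psi^{-1}$ on $U$ by $C$ and the logarithmic derivative of its density by $C/|U|$.

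To bound the Schwarzian derivative, note that up to isometries $\Psi$ is an iterate $f^s$. For this branch,
\[
S(f^{-s})(f^s(x))=\sum_{0\le r<s}|Sf(f^r(x))|\cdot|(f^{s-r})'(f^r(x))|^{-2}.
\]
Let $U_r$ be the pull-back of $U$ at time $r$. The map $f^{s-r}$ has bounded distortion on the pull-back of a definite neighbourhood of $U$, and this pull-back omits $0$. So $|x|$ varies by a bounded factor on $U_r$. The function $x^2Sf(x)$ is continuous and negative on $[-1,1]$, and $|U_r|$ is uniformly small for large $n$ by the contraction principle. Hence every summand varies by a bounded factor, and $\max_US(\Psi^{-1})\le C\min_US(\Psi^{-1})$. The equation $\chi''+\frac12S(\Psi^{-1})\chi=0$ has a positive solution on $U$. By Sturm comparison the minimum is at most $2\pi^2/|U|^2$, so $0\le S(\Psi^{-1})\le C/|U|^2$.

In the coordinates $y/y(p_{n+1})$ and $\xi_{n-2}$, both $y(B_n^-)$ and its image $B_{n-2}$ have length $\asymp1$. So in these coordinates $\Psi'\asymp1$, and $\Psi''$ and $\Psi'''$ are bounded. Finally, for large $n$ the function $y/y(p_{n+1})$ is $C^3$-close to $(1+\xi_n/\ell)^\ell$ on $Z_n$. This proves the bounds on $\lambda$.

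Now $\lambda(0)=0$ and $\sigma_{n-2}=\lambda'(0)\sigma_n$, so the poles at $\xi=0$ cancel in $\delta_n$. Moreover,
\[
\frac{d(u_{n-2}\circ\lambda_n)}{du_n}=\frac{\lambda'(0)\lambda'(\xi)\xi^2}{\lambda(\xi)^2}.
\]
This is at most $1$ by \eqref{eq:cross}. Its logarithm is $O(\xi^2)$, because the constant and linear Taylor terms cancel. Since $du_n/d\xi=-\sigma_n/\xi^2$, we obtain $-C\sigma_n\le d\delta_n/d\xi\le0$. At the right endpoint, $\delta_n(q_n)=u_n(q_n)\asymp\sigma_n$. Hence $\delta_n\asymp\sigma_n$ throughout.
\end{proof}

The next lemma says that $G_n$ is close to a M\"obius map. Set $\mu_n=\ell p_n\sigma_n$.

\begin{lemma}\label{lem:mobius}
For $n\ge a$ we have $\mu_n\asymp1$, and on $B_{n+1}$
\[
1-\frac{C\sigma_n}{|u_n|}-\frac C\ell\le\frac{d(1/G_n)}{du_n}\le1.
\]
\end{lemma}

\begin{proof}
Lemma~\ref{lem:derivative}(1) for $g_{n+1}$ at $p_{n+1}$ gives $\mu_n\ge\kappa$ for all $n\ge n_1$. By Lemma~\ref{lem:koebe}(2), the derivative of $G_n$ at $p_{n+1}$ is at least a quarter of its average over $B_{n+1}$. This gives the crude bound $\mu_n\le C\ell$.

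With primes denoting derivatives in $\xi_n$, put
\[
\Gamma_n=\frac{d(1/G_n)}{du_n}=\frac{G_n'(0)\,G_n'\,\xi_n^2}{G_n^2}.
\]
By \eqref{eq:cross}, $\Gamma_n\le1$. Let $x=x_n\in[p_{n+2},p_{n+1})$ and $x_{j-2}=\lambda_j(x_j)$, and evaluate $\xi_j,u_j,\delta_j$ at $x_j$. Take $m$ with $p_m\ge10p_n$, and let $\sigma^*=\max_{m<j\le n}\sigma_j$. We have $|u_{j-2}|=|u_j|+\delta_j\le C|u_j|$. So \eqref{eq:u} gives
\[
\sum_{m<j\le n}\xi_j^2\le C\sigma^*\sum_{m<j\le n}\frac{\delta_j}{|u_j|\,|u_{j-2}|}\le\frac{C\sigma^*}{|u_n|},
\]
since the middle sum telescopes. The branch $G_m$ covers $V_{m+1}$, and $|G_m(x_m)|=|G_n(x)|\le p_n$. Thus $\Gamma_m(x_m)\ge\exp(-Cp_n/p_m)$ by Lemma~\ref{lem:koebe}(3). The chain rule and Lemma~\ref{lem:translation} give
\begin{equation}\label{eq:gamma}
\Gamma_n(x)\ge\exp\Big(-\frac{C\sigma^*}{|u_n|}-\frac{Cp_n}{p_m}\Big).
\end{equation}

Take $x=p_{n+2}$. There $G_n'\le Cp_n/\ell$ by Lemma~\ref{lem:derivative}(1), so $\Gamma_n\le C/\mu_n$. Also $|u_n|\ge\kappa\sigma_n$. Since $b_j\ge\kappa$, there is an even $h\le C\ell$ such that $p_{n-h}\ge10p_n$ whenever $n\ge n_1+h$. Suppose that $\mu_j\le2\mu_n$ for $n-h<j\le n$. With $m=n-h$ we then have $\sigma^*\le2\sigma_n$, so \eqref{eq:gamma} gives $\Gamma_n\ge\kappa$, and hence $\mu_n\le C$. Therefore
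\[
\mu_n\le\max\Big\{C,\ \tfrac12\max_{n-h<j<n}\mu_j\Big\}\qquad(n\ge n_1+h).
\]
Starting from the crude bound, we get $\mu_n\le C$ once $n-n_1\ge C\ell\log\ell$. In particular this holds for $n\ge n_1+\ell^2$.

Finally let $n\ge a$. If $j<n_1+\ell^2$, then $p_j\ge e^{\kappa\ell}p_n\ge\ell p_n$, so the crude bound gives $\sigma_j\le C\sigma_n$. For the other $j\le n$ this follows from $\mu_j\le C$. Now use \eqref{eq:gamma} with $m=n_1$.
\end{proof}

\subsection{Comparing gains and losses}

For $n>a$ we attach to each $x\in Z_n$ a number $Y(x)$ that records the scale to which $x$ is heading. Let $T_n'=\{x\in T_n:G_n(x)<p_a\}$. For $x\in B_n$, follow the channel until it first reaches either $B_a$ or some $B_m^+$ with $m>a$. Let $m(x)\ge a$ be the level reached. Define
\[
Y(x)=\begin{cases}|G_n(x)|,&x\in B_{n+1}\cup T_n',\\ p_{m(x)},&x\in B_n\setminus T_n'.\end{cases}
\]
Note that $Y(x)\le p_{m(x)}$ on all of $B_n$. The point of the next lemma is that the term $\mu_n/(\ell\xi)$ is odd in $\xi$.

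\begin{lemma}\label{lem:Y}
There is an absolute constant $C_1\ge4\sup_{n\ge a}\mu_n$ such that the following hold on $Z_n$ for $n>a$, with $\xi=\xi_n$.
\begin{enumerate}
\item If $|\xi|\ge C_1/\ell$, then
\[
\frac Y{p_n}\le1+\frac C{\ell|\xi|}\qquad\text{and}\qquad\frac{p_n}Y\ge1-\frac{\mu_n}{\ell\xi}-C\frac{\log\ell}\ell.
\]
\item For $R\ge4$, the set $\{Y>Rp_n\}$ has $\xi$-measure at most $C\ell^{-1}R^{-3/4}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $j>a$ we have $\sigma_j\asymp1/(\ell p_j)\asymp1/p_j-1/p_{j-2}$. Suppose that $x\in B_k$ travels along the channel to $B_m$, where $a\le m<k$. Since $u_m>0$ on $B_m$, Lemma~\ref{lem:translation} gives $u_k(x)\ge\kappa\sum_{m<j\le k}\sigma_j$. Hence
\begin{equation}\label{eq:fall}
\frac1{p_k}-\frac1{p_m}\le Cu_k(x),\qquad\xi_k(x)\le\frac C{\min\{k-m,\ell\}}.
\end{equation}

(1) For $\xi<0$ the first inequality is trivial, as $Y\le p_n$. For $\xi\ge C_1/\ell$ and $m=m(x)$, \eqref{eq:u} and \eqref{eq:fall} give $1-p_n/p_m\le C/(\ell\xi)$. Choose $C_1$ so that this is at most $1/2$. The first inequality follows, and also $p_m\le2p_n$, so that $n-m\le C\ell$.

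For the second inequality it suffices, by \eqref{eq:u}, to prove
\begin{equation}\label{eq:key}
\frac1{Y(x)}\ge\frac1{p_n}-u_n(x)-C\sigma_n\log\ell.
\end{equation}
If $\xi\le-C_1/\ell$, integrate Lemma~\ref{lem:mobius} between $p_{n+2}$ and $x$. There $\kappa\sigma_n\le|u_n|\le C\ell\sigma_n$. Since $|u_n(p_{n+2})|\le C\sigma_n$ and $|G_n(p_{n+2})|=p_n$, this gives \eqref{eq:key}.

If $\xi\ge C_1/\ell$, we compare $x$ with $x'=p_{n+2}$. Let $x_j,x_j'\in Z_j$, $m\le j\le n$, be their successive images under the maps $\lambda_j$. We have $G_m(x_m')=-p_n$ and $G_m(p_{m+2})=-p_m$. The upper bound in Lemma~\ref{lem:mobius} gives
\[
\frac1{p_n}-\frac1{p_m}\le|u_m(x_m')|\le C\sigma_n+\sum_{m<j\le n}\delta_j(x_j').
\]
On the other hand, $u_n(x)\ge\sum_{m<j\le n}\delta_j(x_j)$. In these sums $\sigma_j\asymp\sigma_n$. By \eqref{eq:fall}, $\xi_j(x_j)\le C/(j-m)$. Also $|u_j(x_j')|\ge\kappa(n-j+1)\sigma_n$, so $|\xi_j(x_j')|\le C/(n-j+1)$. By the Lipschitz bound for $\delta_j$, the two sums differ by at most $C\sigma_n\log\ell$. Since $Y\le p_m$, we obtain \eqref{eq:key}.

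(2) Let $j>a$ satisfy $p_j\ge2p_n$, so that $n-j\ge\kappa\ell$. If $Y(x)>p_j$, then $x$ travels along the channel to a point $x_j\in B_j$ lying to the right of the interval $\{x\in T_j:G_j(x)\le p_j\}$. On that interval $dG_j/d\xi_j\le C\ell p_j$ by Lemma~\ref{lem:derivative}(1). Hence $\xi_j(x_j)\ge\kappa/\ell$, and so $0<u_j(x_j)\le C/p_j$. Along the way, \eqref{eq:fall} gives
\[
\sum_{j<k\le n}\xi_k^2\le C+\frac{C(n-j)}{\ell^2}\le C+\frac C\ell\log\frac{p_j}{p_n}.
\]
By Lemma~\ref{lem:translation}, the set $\{Y>p_j\}$ therefore has $u_n$-measure at most $Cp_j^{-1}(p_j/p_n)^{1/4}$. On this set $\xi\le C/\ell$ by \eqref{eq:fall}, so $|d\xi/du_n|=\xi^2/\sigma_n\le Cp_n/\ell$. Its $\xi$-measure is thus at most $C\ell^{-1}(p_n/p_j)^{3/4}$. This proves (2), because $Y\le p_a$ and $p_{j-2}\le2p_j$.
\end{proof}

Define a function $W$ by
\[
W=\sqrt Y-\frac{\sqrt{\log\ell}}\ell\sqrt{p_n}\ \mathbf 1_{B_n^+}\quad\text{on }Z_n,\ a<n\le\bar n,\qquad W(x)=\sqrt x\quad\text{elsewhere}.
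\]

\begin{lemma}\label{lem:cancel}
Let $n>a$ and let $\psi>0$ satisfy $|d\log\psi/d\xi_n|\le C$ on $Z_n$. Then $\int_{Z_n}W\psi\,dx\le\int_{Z_n}\sqrt x\,\psi\,dx$.
\end{lemma}

\begin{proof}
We integrate in $\xi=\xi_n$ and normalize $\psi=1$ at $\xi=0$, so that $\psi\asymp1$. We bound $\int(\sqrt{Y/p_n}-1)\psi\,d\xi$ from above on three ranges.

The range $|\xi|\le C_1/\ell$ contributes at most $C/\ell$, by Lemma~\ref{lem:Y}(2). The range $|\xi|\ge1/\log\ell$ contributes at most $C\ell^{-1}\log\log\ell$, by the first inequality of Lemma~\ref{lem:Y}(1). On the remaining range, which is symmetric about $0$, the second inequality gives
\[
\sqrt{Y/p_n}-1\le\frac{\mu_n}{2\ell\xi}+C\frac{\log\ell}\ell+\frac C{\ell^2\xi^2}.
\]
Each of these terms contributes at most $C/\ell$. For the first this holds because it is odd and $|\psi(\xi)-\psi(-\xi)|\le C|\xi|$.

Since $\sqrt{x/p_n}\ge1-C/\ell$ on $Z_n$ and $B_n^+$ has $\xi$-length at least $\kappa$, we conclude that
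\[
\int_{Z_n}(W-\sqrt x)\,\psi\,d\xi\le\frac{\sqrt{p_n}}\ell\Big(C\log\log\ell-\kappa\sqrt{\log\ell}\Big)\le0.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:channel}
Let $n>a$. Let $X_0$ be the landing point of a jump as in Lemma~\ref{lem:jump}, with $p\ge p_n$, conditioned on $X_0<p_n$. The probability that the $F$-orbit of $X_0$ visits a level $\le n_0-4$ before any level $\ge\bar n+2$ is at most $\sqrt{p_n/p_{a+2}}$.
\end{proposition}

\begin{proof}
Define $X_{r+1}$ from $X_r$ as follows. If $X_r$ lies in no $Z_j$ with $a<j\le\bar n$, set $X_{r+1}=X_r$. If $X_r$ lies in such a $Z_j$, there are three cases.
\begin{itemize}
\item If $X_r\in B_{j+1}\cup T_j'$, set $X_{r+1}=|G_j(X_r)|$.
\item If $X_r\in B_j$ and $m=m(X_r)>a$, follow the channel to $B_m^+$, and let $X_{r+1}$ be the landing point of the jump from there.
\item If $X_r\in B_j\setminus T_j'$ and $m(X_r)=a$, set $X_{r+1}=p_a$.
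\end{itemize}
In the first two cases $X_{r+1}$ lies on the $F$-orbit, and the levels visited in between are at least $n_0-3$. So the event in question forces $X_r\ge p_{a+2}$ for some $r$, and then for all later $r$. We claim that
\[
\EE\sqrt{X_{r+1}}\le\EE\,W(X_r)\le\EE\sqrt{X_r}.
\]

We have $\sqrt{X_{r+1}}=W(X_r)$ except in the second case. In that case we condition on the branches used up to $B_m^+$. By Lemma~\ref{lem:jump}, the conditional expectation of $\sqrt{X_{r+1}}$ is at most $(1-\kappa\ell^{-1}\log\ell)\sqrt{p_m}\le W(X_r)$. This proves the first inequality.

For the second, condition on the branches that produced $X_r$. If the process had already stopped, or was sent to $p_a$, then $W(X_r)=\sqrt{X_r}$. Otherwise $X_r$ is distributed over an interval $(0,p_m)$, $m\ge a$, according to the density $\psi$ of a branch. Each $Z_j$ with $j>a$ lies either inside or outside this interval, apart from endpoints. If it lies inside, the range of the branch extends at least $\kappa p_j/\ell$ beyond it. This follows from Lemma~\ref{lem:jump} when $m>a$, and from $b_a\ge\kappa$ when $m=a$. So $|d\log\psi/d\xi_j|\le C$ on $Z_j$ by Lemma~\ref{lem:koebe}(3), and Lemma~\ref{lem:cancel} applies.

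Thus $\EE\sqrt{X_r}\le\sqrt{p_n}$ for all $r$, and Markov's inequality completes the proof.
\end{proof}

\begin{theorem}\label{thm:stationary}
Every $S$-unimodal map of type $\tau^\infty=1^6(*1)^\infty$ and order $\ell\ge\ell_0$ has a wild attractor, although $\liminf Q(k)<\infty$.
\end{theorem}

\begin{proof}
Here $n_0=7$ and $\bar n=\infty$. Choose $n$ with $p_n\le p_{a+2}/4$, and apply Proposition~\ref{prop:channel} to the jump from $B_{n+1}$. At least half of $B_{n+1}$ never visits a level $\le3$. Now use Lemma~\ref{lem:induced}.
\end{proof}

\section{Existence and absence of wild attractors}\label{sec:proof}

In this section $f$ has a staged type and $i$ is large. Let $n_0$, $a$ and $\bar n=k_i-2$ belong to the run of the $i$-th stage, and set
\[
\alpha_i=k_{i-1}+2N_{i-1},\qquad\beta_i=n_0-4,\qquad\gamma_i=\bar n+1.
\]
All levels from $\alpha_i$ to $\gamma_i$ are good. The growth conditions give $K_i/2\le\beta_i-\alpha_i\le K_i$.

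\subsection{Existence}

\begin{lemma}\label{lem:checkpoints}
Let $3\le h_1<h_2<\cdots$ be levels with $\tau_{h_j+1}\ne*$, and let $\varepsilon_j,\pi_j>0$. Suppose that from every cylinder at level $h_j$, $j\ge2$, the probability
\begin{itemize}
\item of reaching $h_{j-1}$ before the next visit to a level $\ge h_j$ is at most $\varepsilon_j$;
\item of reaching a level $\ge h_{j+1}$ before the next visit to a level $\le h_j$ is at least $\pi_j$.
\end{itemize}
If $\sum_j\prod_{k=2}^j\varepsilon_k/\pi_k<\infty$, then $f$ has a wild attractor.
\end{lemma}

\begin{proof}
The map $F$ lowers the level by at most one, except in the channel, where it lowers it by two. So an orbit cannot pass from above $h_j$ to below $h_j$ without visiting it. Put $\Delta_2=1$, $\Delta_{j+1}=\Delta_j\varepsilon_j/\pi_j$, and $R_j=\sum_{k>j}\Delta_k$. Start in $B_{h_2}$, and record $R_j$ at each visit to a level $h_j$. Stop at $h_1$, and record $0$ if there is no further visit. From $h_j$ the expected increment is at most $\varepsilon_j\Delta_j-\pi_j\Delta_{j+1}=0$. Hence the probability of reaching $h_1$ is at most $R_2/R_1<1$, and Lemma~\ref{lem:induced}(2) applies.
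\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}(1)]
We first treat the Fibonacci stretch, following \cite{BKNS}. From a cylinder at level $n\in[\alpha_i,\beta_i]$, let $n'\ge n-1$ be the next level. Given an integer $R$, Lemma~\ref{lem:jump} and Proposition~\ref{prop:bounds} give $\PP(n'\ge n+j)\ge\kappa/(j+1)$ for $0\le j\le R$, provided $\ell_0$ is large. Here $\kappa$ does not depend on $R$. Fix $R$ with $\sum_{j=0}^R\kappa/(j+1)\ge2$, and set $\theta=2^{-1/R}$. Then
\[
\EE\,\theta^{n'-n}=\theta^{-1}-(\theta^{-1}-1)\sum_{j\ge0}\theta^j\,\PP(n'\ge n+j)\le1.
\]
Thus $\theta^{\text{level}}$ is a supermartingale while the level lies in $[\alpha_i,\beta_i]$.

We apply Lemma~\ref{lem:checkpoints} to the levels $\alpha_i<\beta_i<\gamma_i<\alpha_{i+1}<\cdots$, starting from a large $i$. By Lemma~\ref{lem:induced}(1), almost every orbit leaves any bounded range of levels. Below, $\kappa_\ell$ and $C_\ell$ are positive constants depending only on $\ell$.

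At $\alpha_i$, the first jump raises the level with probability at least $\kappa$. The orbit then returns to $\alpha_i$ before reaching a level $\ge\beta_i$ with probability at most $\theta$. We may take $\varepsilon=1$ and $\pi=\kappa$.

At $\beta_i$, the supermartingale gives $\varepsilon=\theta^{K_i/2}$. Let $n$ be the first position of $*$ with $p_n\le p_{a+2}/4$. Then $n-\beta_i\le C\ell^2$, and $n\le\bar n$ since $M_i\to\infty$. By Lemma~\ref{lem:jump}, the first jump lands in $(0,p_n)$ with probability at least $\kappa_\ell$. By Proposition~\ref{prop:channel}, at least half of these orbits pass $\gamma_i$ before returning to $\beta_i$. We may take $\pi=\kappa_\ell$.

At $\gamma_i$, the jump has image $(0,p_{\bar n})$. Proposition~\ref{prop:channel} bounds the probability of falling back by $\sqrt{p_{\bar n}/p_{a+2}}$, so we may take $\varepsilon=C_\ell\exp(-\kappa M_i/\ell)$. By Lemma~\ref{lem:jump} and Proposition~\ref{prop:bounds}, the jump lands directly in $(0,p_{\alpha_{i+1}})$ with probability at least $\pi=\kappa_\ell\exp(-CN_i\log\ell/\ell)$.

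The product of the three ratios $\varepsilon/\pi$ in the $i$-th stage is at most
\[
C_\ell\exp\Big(\frac{CN_i\log\ell-\kappa(\ell K_i+M_i)}\ell\Big).
\]
If $A$ is large and $\rho(\ell)\le1/A$, this tends to $0$. The first two ratios in each stage are bounded, so the series in Lemma~\ref{lem:checkpoints} converges.
\end{proof}

\subsection{Absence}

Put $n=k_i$, $I=I_{n+1}$ and $I'=I_{n+2}$, and fix a compact interval $E_0\subset O$. We use the long branch $g_{n-1}=\pm G_{\bar n}$ twice. It makes $I'$ very small, and it makes it comparatively easy to get from $I$ to $E_0$.

\begin{lemma}\label{lem:small}
$|I'|\le\exp(-N_i\log\ell/(3\ell))$.
\end{lemma}

\begin{proof}
By \eqref{eq:long}, $|g_{n-1}|$ maps $T_{\bar n}$ onto $(0,|v_{n_0-3}|)$. This contains $(0,2r_n)$, since $M_i\to\infty$. Let $x\in J_n$ satisfy $x>p_{n-1}$ and $t=|g_{n-1}(x)|\in J_n$. By \eqref{eq:koebe}, the density $\psi$ of this branch is at least $\psi(t)/4$ on $(0,t)$. Hence
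\[
|g_{n-1}'(x)|\ge\frac t{4(x-p_{n-1})}\ge\frac{p_n}{4(p_{n-2}-p_{n-1})}\ge\kappa\ell\ge\sqrt\ell.
\]
The intervals $g_{n-1}^j(g_n(I'))$, $0\le j<N_i$, lie in $\pm J_n$, and this estimate applies on all but the last. Therefore $|g_n(I')|\le r_n\ell^{-(N_i-1)/2}$. Since $r_n\le2|v_n|$, Lemma~\ref{lem:derivative}(2) gives
\[
y(r_{n+2})\le C\ell^{1-(N_i-1)/2}\,y(p_n).
\]
Taking $\ell$-th roots proves the claim for large $i$.
\end{proof}

\begin{lemma}\label{lem:leak}
There is an interval $E\subset I\setminus I'$ with $|E|\ge\exp(-C(K_i+M_i/\ell))$ whose points all enter $\pm E_0$ before returning to $I$.
\end{lemma}

\begin{proof}
Define $E_j\subset B_j$ inductively. If $\tau_j\in\N$, it is the preimage of $E_{j-1}$ under $|g_j|$. If $\tau_j=*$, it is the preimage of $E_{j-2}$ under $\lambda_j$. Set $E=E_n\subset I$. It misses $I'$, because $|g_n|<p_{n-1}$ on $E$ and $|g_n|>p_{n-1}$ on $I'$.

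The first two steps, from $E_n$ to $E_{n-1}$ and from $E_{n-1}$ to $E_{n-2}$, are first returns to intervals containing $I$. The interval $E_{n-1}$ misses $I$, since $|g_{n-2}\circ g_{n-1}|=|g_n|$ is less than $r_n$ on $I$ and greater than $p_{n-2}$ on $E_{n-1}$. From $E_{n-2}$ until $E_0$, the orbit avoids $(-p_{n-1},p_{n-1})\supset I$ by Lemma~\ref{lem:induced}(1).

It remains to estimate the lengths. At most $t_{i-1}$ iterates of $f$ take $E_{\alpha_i}$ onto $\pm E_0$. Since $t_{i-1}=o(K_i)$, we have
\[
p_{\alpha_i}\ge|E_{\alpha_i}|\ge e^{-K_i}
\]
for large $i$. For $\alpha_i<j\le\beta_i$, Lemma~\ref{lem:derivative}(1) gives $|g_j'|\le C$ on $E_j$. So $|E_{\beta_i}|\ge e^{-CK_i}$. By \eqref{eq:long}, $|g_{n-1}|$ maps $E_{\bar n}\subset T_{\bar n}$ onto $E_{\beta_i}$. On $T_{\bar n}$, Lemma~\ref{lem:derivative}(1) and Proposition~\ref{prop:bounds} give
\[
|g_{n-1}'|\le\frac{C\ell^2}{p_{n-1}^2}\le\frac{C\ell^2}{p_{\alpha_i}^2}\exp\Big(\frac{C(K_i+M_i)}\ell\Big).
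\]
Finally, for $j=n-1,n$, Lemmas~\ref{lem:koebe}(2) and~\ref{lem:derivative}(1) give $|g_j'|\le4|g_j'(p_j)|\le C\ell^2$ on $B_j$. Multiplying these bounds proves the claim for large $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}(2)]
Suppose that $f$ has a wild attractor. Let $U\subset O$ be a compact interval with $E_0$ in its interior. Since $\omega(0)$ misses $\pm U$, there is a set $X$ of positive measure whose orbits avoid $\pm U$ and accumulate at $0$.

Let $\widehat E$ be the union of the return domains of $I$ that meet $E$. By the contraction principle, for large $i$ every point of $\widehat E$ enters $\pm U$ before returning to $I$. So orbits starting in $X$ never visit $\widehat E$.

Consider the branches $h\colon D\to I$ formed by the first entry map to $I$, which is the identity on $I$, followed by finitely many first returns through domains outside $I'\cup\widehat E$. Each is a diffeomorphism onto $I$. The sets $h^{-1}(I')$ cover $X$. The sets $h^{-1}(\widehat E)$ are pairwise disjoint, because on each of them $h$ is the first entry to $I'\cup\widehat E$. Since $|I|\ge|E|$, Lemmas~\ref{lem:small} and~\ref{lem:leak} give
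\[
\frac{|I'|}{|I|}\le\frac{|I'|}{|E|}\le\exp\Big(\frac{C(\ell K_i+M_i)-\frac13N_i\log\ell}\ell\Big).
\]
If $A$ is large and $\rho(\ell)\ge A$, this tends to $0$ along a subsequence. Along it, Lemma~\ref{lem:koebe}(2) gives $|h^{-1}(I')|\le16\,|h^{-1}(\widehat E)|\,|I'|/|E|$ for every $h$. Summing over $h$, we get $|X|\le32|I'|/|E|\to0$. This contradiction completes the proof.
\end{proof}

\section{Open questions}

Theorem~\ref{thm:main} leaves a gap between the wild orders and the others. The gap arises because the rates in Section~\ref{sec:proof} are known only up to absolute constants, and we have not determined what happens inside it.

\begin{question}
Which sets of even degrees occur as the set of degrees for which a given kneading sequence has a wild attractor? Can this set be a single degree?
\end{question}

Our examples of disappearance use unbounded entries $N_i$. They therefore say nothing about the conjectured threshold for Fibonacci maps \cite{DG}, and they leave the following question open.

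\begin{question}
Suppose that the combinatorics of the principal nest is eventually periodic. If there is a wild attractor at some critical order, is there one at every larger order?
\end{question}

\end{document}
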